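\documentclass[10pt]{amsart}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bb}{\mathbb}
\newcommand{\fk}{\mathfrak}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\upi}{\underline\pi}
\newcommand{\oE}{\overline E}
\newcommand{\ra}{\longrightarrow}
\newcommand{\limone}{\varprojlim{}^{1}}
\DeclareMathOperator\spec{Spec}
\DeclareMathOperator\trdeg{trdeg}
\DeclareMathOperator\cd{cd}
\DeclareMathOperator\hocolim{hocolim}
\DeclareMathOperator\holim{holim}
\DeclareMathOperator\hofib{hofib}
\DeclareMathOperator\hocofib{hocofib}

\theoremstyle{plain}
\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\newtheorem{thm}[subsubsection]{Theorem}
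\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{alemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[subsubsection]{Definition}
\newtheorem{const}[subsubsection]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[subsubsection]{Remark}

\title{Sharp criteria for localizations and completions in motivic homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a perfect field and let $E$ be a ring spectrum in $\SH(K)_{\geq 0}$. Mantovani proved that the $E$-localization and the $E$-nilpotent completion of a connective spectrum agree, and are a formal completion, when $\upi_0E$ is the quotient of Milnor-Witt K-theory by finitely many global sections. We replace this hypothesis by necessary and sufficient conditions. For the quotient by an arbitrary sheaf of ideals $\cI$, the two operations agree exactly when every $\cI$-adic null sequence of bounded transcendence degree lies in the closure of a finitely generated subideal. For $E$ of countable type we give a criterion with no hypothesis on $\upi_0E$. In positive characteristic we invert the characteristic, unless $\cI$ is generated by global sections or $E$ is cellular. As an application we compute both operations for all quotients of mod $\ell$ Milnor K-theory over fields of finite $\ell$-cohomological dimension.
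\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsubsection*{Motivation}
A ring spectrum $E$ provides two approximations of a spectrum $X$. The $E$-localization $X_E$ has a universal property, while the $E$-nilpotent completion $X^\wedge_E$ is the object seen by the $E$-based Adams-Novikov spectral sequence. They are related by a map
\[\beta_E(X):X_E\ra X^\wedge_E .\]
In topology, Bousfield \cite{Bou} showed that $\beta_E(X)$ is an isomorphism for all connective (that is, bounded below) $X$, provided that $E$ has no negative homotopy groups and the core of $\pi_0E$ is $\bb Z/n$ or a subring of $\bb Q$.

Over a perfect field $K$ the place of $\bb Z$ is taken by the homotopy module $\upi_0\bb S=\cK^{MW}_\ast$ of Milnor-Witt K-theory. After the work of Hu, Kriz and Ormsby on motivic cohomology \cite{HKO}, Mantovani \cite{Man18} proved that
\begin{equation}\label{eq:mantovani}
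X_E\simeq X^\wedge_{f_1,\dots,f_r}\simeq X^\wedge_E
\end{equation}
for all connective $X$, whenever $E\in\SH(K)_{\geq0}$ is a homotopy commutative ring spectrum with $\upi_0E=\cK^{MW}_\ast/(f_1,\dots,f_r)$ and $f_i\in K^{MW}_\ast(K)$. He also treated localizations of $\cK^{MW}_\ast$, and later extended his results to stable $\infty$-categories with a $t$-structure \cite{Man24}. In that generality Bachmann and {\O}stv{\ae}r \cite[Theorems 2.1 and 2.2]{BO} showed that $X^\wedge_E$ depends only on $\upi_0E$ when this algebra is idempotent. They identified $X^\wedge_E$ when $\upi_0E$ is obtained by killing finitely many maps out of non-negative objects with non-negative duals.

These hypotheses leave out a great deal. The ring $K^{MW}_\ast(K)$ is seldom Noetherian, an ideal of the sheaf $\cK^{MW}_\ast$ need not be generated by global sections, and $\upi_0E$ need not be idempotent. Our purpose is to find out exactly when the isomorphisms in \eqref{eq:mantovani} hold.

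\subsubsection*{Main Content}
By a \emph{ring spectrum} we mean an object of $\SH(K)_{\geq0}$ with a multiplication which is unital up to homotopy. Associativity and commutativity play no role. We call $E$ \emph{good} if $\beta_E(X)$ is an isomorphism for every connective $X$. We fix a possibly empty set $J$ of homogeneous elements of $K^{MW}_\ast(K)$, and put $\cA=\cK^{MW}_\ast[J^{-1}]$ and $A=\cA(K)$. An \emph{ideal} of $\cA$ is a homotopy submodule. It is \emph{finitely generated} if it is generated by finitely many sections over function fields $L/K$.

\begin{ithm}[\ref{thm:quotient}]\label{ithm:1}
Let $E$ be a ring spectrum whose unit identifies $\upi_0E$ with $\cA/\cI$, for an arbitrary ideal $\cI$. If $K$ has positive characteristic, assume that the characteristic is invertible in $A$ or that $\cI$ is generated by global sections. Then $E$ is good if and only if the following condition holds.
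\begin{enumerate}
\item[(N)] Let $a_k\in\cI^{n_k}(L_k)$ be homogeneous sections, where $1\leq n_k\to\infty$ and the $L_k/K$ are function fields of bounded transcendence degree. Then there is a finitely generated ideal $\fk a\subseteq\cI$ such that $a_k\in(\fk a+\cI^n)(L_k)$ for all $k$ and $n$.
\end{enumerate}
\end{ithm}

In particular $E$ is good when $\cI$ is finitely generated, whatever the fields over which the generators are defined. If $\cI$ comes from a countably generated ideal $I\subseteq A$, condition (N) says that $I^s\subseteq I_0+I^{s+1}$ for some $s$ and some finitely generated $I_0\subseteq I$.

The proofs in \cite{Man18,BO} compare the Adams tower with a tower of Moore spectra, which is not available here. We show instead that each class in the fibre of $X\to X^\wedge_E$ is killed by a dualizable approximation of $E$. Such a class only involves a sequence of sections as in (N), and a map which vanishes on $\upi_0$ gains connectivity under smash powers. The bound on the transcendence degree comes from the Gersten resolution.

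Our second result gives the exact range of the two isomorphisms in \eqref{eq:mantovani} for ideals of $A$. The two ranges are different, see \ref{sub:ex_Tnil}. The first is governed by the notion of T-nilpotence introduced by Bass \cite{Bass}.

\begin{ithm}[\ref{thm:formal}]\label{ithm:2}
Let $E$ be a ring spectrum with $\upi_0E=\cA/I\cA$ for a homogeneous ideal $I\subseteq A$, and let $f_1,\dots,f_r\in A$ be homogeneous.
\begin{enumerate}
\item We have $X_E\simeq X[J^{-1}]^\wedge_{f_1,\dots,f_r}$ under $X$ for all connective $X$ if and only if each $f_i$ has a power in $I$ and, for every sequence $a_1,a_2,\dots$ of homogeneous elements of $I$, some product $a_1\cdots a_n$ lies in $(f_1,\dots,f_r)$.
\item We have $X^\wedge_E\simeq X[J^{-1}]^\wedge_{f_1,\dots,f_r}$ under $X$ for all connective $X$ if and only if each $f_i$ has a power in $I$ and $I^s\subseteq(f_1,\dots,f_r)$ for some $s$.
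\end{enumerate}
\end{ithm}

We then drop all hypotheses on $\upi_0E$. Let $\oE$ be the fibre of the unit of $E$, and let $Q_n$ be the cofibre of $\oE^{n}\to\bb S$, so that $X^\wedge_E=\holim_nQ_n\wedge X$. A \emph{finite stage} of $E$ is a non-negative dualizable object of $\SH(K)[J^{-1}]$ through which the unit of $E$ is factored. Every ring spectrum on which the exponential characteristic is invertible is a filtered colimit of finite stages (with that number placed in $J$), and so is every cellular one. We say that $E$ is \emph{of countable type} if it is a sequential colimit of finite stages.

\begin{ithm}[\ref{cor:pi0} and \ref{thm:general}]\label{ithm:3}
Let $E$ be a ring spectrum. Then $X^\wedge_E\simeq X^\wedge_{H\upi_0E}$ for every connective $X$. If $E$ is of countable type, then $E$ is good if and only if the following condition holds.
\begin{enumerate}
\item[(V)] For every compact $c$ there are an integer $s\geq0$ and a finite stage $F$ such that, for every non-negative $X$, the map of towers $\{[c,\oE^s\wedge Q_n\wedge X]\}_n\to\{[c,F\wedge Q_n\wedge X]\}_n$ is pro-zero.
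\end{enumerate}
Condition \textup{(V)} is sufficient whenever $E$ is a filtered colimit of finite stages.
\end{ithm}

Informally, (V) says that in each degree one finite stage kills everything of high Adams filtration. The first sentence of Theorem \ref{ithm:3} removes the idempotence hypothesis from the motivic case of \cite[Theorem 2.1]{BO}. One cannot go on and replace $\upi_0E$ by its core, as Bousfield does and as is hoped in \cite[Section 7.2]{Man18}; see \ref{sub:ex_core}. In the following application no finiteness condition on $E$ is left.

\begin{icor}[\ref{thm:cd} and \ref{thm:cell}]\label{icor:4}
Let $\ell$ be a prime invertible in $K$ with $\cd_\ell K<\infty$. Let $E$ be a nonzero ring spectrum and let $X$ be connective.
\begin{enumerate}
\item If $\upi_0E$ is any quotient of $\cK^M_\ast/\ell$, then $X_E\simeq X^\wedge_E\simeq(X\wedge\widetilde C)^\wedge_{\ell,\eta}$. Here $\widetilde C$ is the reduced \v Cech nerve of the smooth varieties at whose generic point $\upi_0E$ vanishes. If $K$ is algebraically closed, then $\widetilde C=\bb S$.
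\item If $E$ is cellular, and $\ell$ and $\eta$ are nilpotent in $\upi_0E$, then $X_E\simeq X^\wedge_E\simeq X^\wedge_{\ell,\eta}$.
\end{enumerate}
\end{icor}

Two cases remain open. We do not characterize the good ring spectra which are neither of countable type nor of the form considered in Theorem \ref{ithm:1}. In positive characteristic, we do not treat general ideals or general non-cellular spectra without inverting the characteristic, because our arguments use duality.

Several ingredients come from elsewhere. The Postnikov argument of \ref{prop:compare} follows Bousfield \cite{Bou}; related statements for connective $\mathbf E_\infty$-rings are due to Carlsson \cite{Car} and to Mao and Mondal \cite{MM}. Hebestreit and Scholze \cite{HS} use the growing connectivity of smash powers to handle idempotent ideals. Our treatment of $\limone$ is an argument of Emmanouil \cite{Emm}. The example in \ref{sub:ex_bad} is modelled on the known failure of adic completion at infinitely generated ideals, see \cite[Example 1.8]{Yek}.

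\subsubsection*{Organization of the paper}
Section \ref{sec:reminder} fixes notation and collects general facts on duality and Adams towers. In Section \ref{sec:completions} we compare the nilpotent completions at two ring spectra. Theorems \ref{ithm:1} and \ref{ithm:2} are proved in Section \ref{sec:quotients}, and the criterion of Theorem \ref{ithm:3} in Section \ref{sec:general}. Section \ref{sec:examples} contains Corollary \ref{icor:4} and the examples. Two lemmas on towers are postponed to Appendix \ref{sec:towers}.

\section{A reminder on motivic categories}\label{sec:reminder}

We set up the homotopy $t$-structure and ideals in \ref{sub:t}. In \ref{sub:duality} we recall what is needed about duality, and deduce that a compact object only sees function fields of bounded transcendence degree. Adams towers are discussed in \ref{sub:adams}.

\subsection{Homotopy t-structure}\label{sub:t}
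Let $K$ be a perfect field of exponential characteristic $p$, and regard $\SH(K)$ as a stable $\infty$-category. Let $\cC=\SH(K)[J^{-1}]$ be the full subcategory on which $J$ acts invertibly. The localization $X\mapsto X[J^{-1}]$ is smashing and $t$-exact. For $E\in\cC$ the functors $(-)_E$ and $(-)^\wedge_E$ factor through it and can be computed in $\cC$. We therefore work in $\cC$, whose unit is $\one=\bb S[J^{-1}]$. We write $U_+$ for $\Sigma^\infty U_+[J^{-1}]$, $X\{q\}$ for $X\wedge\bb G_m^{\wedge q}$, and $X^n$ for the $n$-th smash power. The letter $c$ always denotes a compact object.

We use the following properties of Morel's homotopy $t$-structure, see \cite{Mor04,Mor12} and \cite[Section 2]{Hoy}.
\begin{enumerate}
\item[(H1)] The subcategory $\cC_{\geq0}$ is generated under colimits and extensions by the compact objects $U_+\{q\}$, with $U$ smooth and $q\in\bb Z$. The $t$-structure is non-degenerate and compatible with smash products and filtered colimits. Its heart consists of the homotopy modules over $\cA=\upi_0\one$. We denote by $HM$ the spectrum attached to such a module $M$.
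\item[(H2)] For every $c$ there is $\delta(c)\geq0$ such that $[c,Y]=0$ for all $Y\in\cC_{>\delta(c)}$.
\item[(H3)] The stalks $M\mapsto M(L)$ at function fields $L/K$ are exact, preserve sums and are jointly conservative. We have $\upi_i(Y)_q(L)=\varinjlim_U[\Sigma^iU_+\{-q\},Y]$, where $U$ runs over the smooth connected models of $L$. The maps $M(U)\to M(L)$ are injective.
\end{enumerate}
A map $Y\to Z$ in $\cC_{\geq0}$ which is zero on $\upi_0$ lifts to $\tau_{\geq1}Z$. Hence
\begin{equation}\label{eq:ghost}
\text{the $r$-th smash power of such a map factors through an object of $\cC_{\geq r}$.}
\end{equation}

The product $\fk{ab}$ of two ideals is the image of $\fk a\otimes\fk b\to\cA$. By (H3), a section $a\in\cA_q(L)$ is represented by a map $U_+\{-q\}\to\one$, whose image on $\upi_0$ is the smallest ideal containing $a$. Every ideal is the filtered union of its finitely generated subideals. For a homogeneous ideal $I\subseteq A$ we denote by $I\cA$ the ideal it generates. We have $(I\cA)(K)=I$ by (H3), and $I\mapsto I\cA$ preserves sums and products of ideals.

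\subsection{Duality}\label{sub:duality}
In this subsection $p$ is invertible in $A$. Then the compact objects of $\cC$ are dualizable, by a theorem of Riou \cite[Appendix B]{LYZ}. We write $D$ for the dual. For $U$ smooth we have
\begin{equation}\label{eq:dual}
D(U_+)\in\cC_{\geq-\dim U},
\end{equation}
since its stalk at $L$ is computed on the scheme $U_L$, of Nisnevich cohomological dimension at most $\dim U$. For $V$ smooth, proper and connected of dimension $v$, put $P_V=\Sigma^vD(V_+)\{v\}$. Bondarko and D\'eglise \cite[Section 2.4]{BD} proved that
\begin{equation}\label{eq:BD}
\text{the objects $P_V\{q\}$ generate $\cC_{\geq0}$ under colimits and extensions.}
\end{equation}

\begin{lemma}\label{lem:dimension}
For every $c$ there is an integer $d\geq0$ with the following property. If a homotopy module $M$ vanishes on all function fields of transcendence degree at most $d$, then $[c,HM\wedge X]=0$ for all $X\in\cC_{\geq0}$.
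\end{lemma}
\begin{proof}
Choose $d$ such that the compact object $Dc$ lies in $\cC_{\geq-d}$. Since
\[[c,HM\wedge X]=[\Sigma^d\one,HM\wedge\Sigma^dDc\wedge X],\]
it suffices to show that $[\Sigma^i\one,HM\wedge Y]=0$ for all $i\leq d$ and $Y\in\cC_{\geq0}$. The objects $Y$ with this property are closed under colimits and extensions, so by \eqref{eq:BD} we may take $Y=P_V\{q\}$. The group is then $H^{v-i}_{\mathrm{Nis}}(V,M_{v+q})$. By the Gersten resolution \cite[Chapter 5]{Mor12}, it is a subquotient of a sum of stalks of $M$ at the points of $V$ of codimension $v-i$. The residue fields of these points have transcendence degree $i\leq d$.
\end{proof}

\subsection{Adams towers}\label{sub:adams}
Let $E\in\cC_{\geq0}$ be a ring spectrum, with two-sided unit $e:\one\to E$ and multiplication $\mu$. Let $\xi:\oE\to\one$ be the fibre of $e$, so that $\oE\in\cC_{\geq-1}$. The maps $\xi\wedge\oE^n$ make the $\oE^n$ into a tower. We set
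\[Q_n=\hocofib(\xi^n:\oE^n\to\one),\qquad X^\wedge_E=\holim_nQ_n\wedge X,\qquad\Phi_E(X)=\holim_n\oE^n\wedge X .\]
There is a natural fibre sequence $\Phi_E(X)\to X\to X^\wedge_E$. The object $Q_n$ is an iterated extension of the $n$ objects $E\wedge\oE^i$ with $0\leq i<n$. Hence $X^\wedge_E$ is $E$-local, and $\beta_E(X)$ is an isomorphism if and only if $E\wedge\Phi_E(X)=0$. Since $e\wedge E$ is a split monomorphism we have $\xi\wedge E=0$, and the same filtration gives
\begin{equation}\label{eq:nil}
\xi^n\wedge Q_n=0 .
\end{equation}
Consequently $\Phi_E(Q_n\wedge X)=0$ for every $X$, and $(\one\to Q_n)\wedge Q_n$ is a split monomorphism. All this is standard, see \cite{Bou,MNN}.

For homogeneous elements $\underline f=(f_1,\dots,f_r)$ of $A$, let $C(f_i)$ be the cofibre of $f_i$ and let $X^\wedge_{\underline f}=\holim_nX\wedge C(f_1^n)\wedge\dots\wedge C(f_r^n)$. The following is the only result of \cite{Man18} that we use; see also \cite[Theorem 2.2]{BO}.

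\begin{thm}[Mantovani]\label{thm:mantovani}
The spectrum $X^\wedge_{\underline f}$ is the localization of $X$ at $C(f_1)\wedge\dots\wedge C(f_r)$. If $X$ is connective, it is isomorphic under $X$ to the nilpotent completion of $X$ at $H(\cA/(\underline f))$.
\end{thm}

\begin{defin}
Given a map $\one\to F$, we say that $y:c\to Y$ \emph{dies in $F$} if the composite $c\to Y\to F\wedge Y$ is zero. A \emph{finite stage} of $E$ is a dualizable object $F\in\cC_{\geq0}$ with a map $\one\to F$ through which $e$ factors.
\end{defin}

Thanks to $\mu$, a smash product of finite stages is a finite stage.

\begin{lemma}\label{lem:dies}
Let $X\in\cC$.
\begin{enumerate}
\item If every map from a compact object to $\Phi_E(X)$ dies in $E$, then $\beta_E(X)$ is an isomorphism.
\item If $\beta_E(X)$ is an isomorphism, then every $y:c\to X^\wedge_E$ with zero image in $Q_1\wedge X=E\wedge X$ dies in $E$.
\end{enumerate}
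\end{lemma}
\begin{proof}
(1) Write $\Phi_E(X)$ as a filtered colimit of compact objects, with structure maps $y_\alpha$. Every map from a compact object to $E\wedge\Phi_E(X)$ factors through some $E\wedge y_\alpha$. This map is the composite of $E\wedge(e\wedge y_\alpha)=0$ with $\mu$. Hence $E\wedge\Phi_E(X)=0$.

(2) Let $\pi:X^\wedge_E\to E\wedge X$ be the projection and let $\rho=(\mu\wedge X)\circ(E\wedge\pi)$. Then $\rho$ is a retraction of the isomorphism $E\wedge X\to E\wedge X^\wedge_E$, so it is an isomorphism. Finally $\rho\circ(e\wedge y)=\pi\circ y=0$.
\end{proof}

The next two lemmas are used, respectively, for the necessity and for the sufficiency of both (N) and (V).

\begin{lemma}\label{lem:sum}
Assume that $E$ is good. Let $X_k\in\cC_{\geq-d}$ for a fixed $d$, let $1\leq n_k\to\infty$, and let $z_k\in\varprojlim_n[c,\oE^{n_k}\wedge Q_n\wedge X_k]$. Let $E\to\hocolim_\alpha F_\alpha$ be a map under $\one$ to a filtered colimit of objects under $\one$. Then there is an $\alpha$ such that the image of $z_k$ in $[c,F_\alpha\wedge Q_n\wedge X_k]$ is zero for all $k$ and $n$.
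\end{lemma}
\begin{proof}
Put $X=\bigvee_kX_k$. By \eqref{eq:nil}, the image of $z_k$ in $[c,Q_n\wedge X_k]$ vanishes as soon as $n_k\geq n$. So for each $n$ the sum of these images is finite, and we obtain an element of $\varprojlim_n[c,Q_n\wedge X]$ which vanishes for $n=1$. Lift it to $y:c\to X^\wedge_E$. By \ref{lem:dies}(2) the map $y$ dies in $E$, hence in some $F_\alpha$. Now project to $F_\alpha\wedge Q_n\wedge X_k$.
\end{proof}

\begin{lemma}\label{lem:kill}
Let $T\to\one$ be a map, let $X\in\cC_{\geq0}$, and let $y:c\to\Phi_E(X)$ be the image of $y':c\to\Phi_E(T\wedge X)$. Assume that:
\begin{enumerate}
\item[(i)] the image of $y'$ in $[c,T\wedge X]$ dies in a finite stage $F'$;
\item[(ii)] there is a finite stage $F$ such that $T\to\one\to F$ induces the zero map $[\Sigma c,(T\wedge Y)^\wedge_E]\to[\Sigma c,(F\wedge Y)^\wedge_E]$ for all $Y\in\cC_{\geq0}$.
\end{enumerate}
Then $y$ dies in $E$.
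\end{lemma}
\begin{proof}
Put $Y=F'\wedge X$. By (i), the image of $y'$ in $[c,\Phi_E(T\wedge Y)]$ comes from $[\Sigma c,(T\wedge Y)^\wedge_E]$. By (ii), its further image in $[c,\Phi_E(F\wedge Y)]$ is zero. Since $F\wedge F'$ is dualizable, $\Phi_E(F\wedge Y)=F\wedge F'\wedge\Phi_E(X)$. So $y$ dies in the finite stage $F\wedge F'$.
\end{proof}

\section{Nilpotent completions}\label{sec:completions}

In \ref{sub:compare} we decide when two ring spectra have the same nilpotent completion on connective objects. We then state our assumption on quotients in \ref{sub:assumption}, and make the answer explicit under that assumption in \ref{sub:adic}.

\subsection{Comparison of two ring spectra}\label{sub:compare}

\begin{prop}\label{prop:compare}
Let $E$ and $E'$ be ring spectra and put $H'=H\upi_0E'$. The following are equivalent.
\begin{enumerate}
\item[(a)] The tower $\{[c,\oE^n\wedge H'\wedge X]\}_n$ is pro-zero for all $c$ and all connective $X$.
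\item[(b)] $\Phi_E(E'\wedge X)=0$ for all connective $X$.
\end{enumerate}
Write $E'\preceq E$ when these conditions hold. Then $X^\wedge_E$ and $X^\wedge_{E'}$ are isomorphic under $X$ for all connective $X$ if and only if $E'\preceq E$ and $E\preceq E'$.
\end{prop}
\begin{proof}
Assume (a). Consider the class of objects $Y$ such that $\{[c,\oE^n\wedge Y\wedge X]\}_n$ is pro-zero for all $c$ and all connective $X$. It contains $H'$, and it is closed under shifts, extensions, retracts and smashing with connective objects. The multiplication of $E'$ induces a unital pairing $\upi_0E'\otimes\upi_iE'\to\upi_iE'$, so $H\upi_iE'$ is a retract of $H'\wedge H\upi_iE'$. The class therefore contains every $\tau_{\leq m}E'$. Given $c$, $X$ and $n$, by (H2) the map
\[[c,\oE^n\wedge E'\wedge X]\ra[c,\oE^n\wedge\tau_{\leq m}E'\wedge X]\]
is injective for large $m$. Hence the class contains $E'$, and (b) follows from the Milnor sequence.

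Assume (b). Since $H'$ is a retract of $E'\wedge H'$, we have $\Phi_E(H'\wedge X)=0$ for every connective $X$, and likewise for a countable wedge of copies of $X$. So the tower in (a) has zero limit, and a countable sum of copies of it has zero $\limone$. By Lemma \ref{lem:emmanouil} it is pro-zero.

If the two completions agree, then $E'\wedge X$ is $E$-nilpotent complete, because it is $E'$-nilpotent complete. Thus $E'\preceq E$, and symmetrically $E\preceq E'$. Conversely, let $Q'_m$ be the tower attached to $E'$. If $E'\preceq E$, then $\Phi_E(Q'_m\wedge X)=0$ for every $m$ by (b). So $X^\wedge_{E'}\to\holim_{n,m}Q_n\wedge Q'_m\wedge X$ is an isomorphism. If $E\preceq E'$, the same holds for the map from $X^\wedge_E$.
\end{proof}

Let $u:\one\to H'$ be the unit. The map $\xi^s\wedge H'$ is the composite
\begin{equation}\label{eq:factor}
\oE^s\wedge H'\xrightarrow{(u\circ\xi^s)\wedge H'}H'\wedge H'\ra H' .
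\end{equation}

\begin{cor}\label{cor:pi0}
If there is a morphism of homotopy modules $\upi_0E\to\upi_0E'$ preserving the units, then $E'\preceq E$. In particular $X^\wedge_E\simeq X^\wedge_{H\upi_0E}$ for every ring spectrum $E$ and every connective $X$.
\end{cor}
\begin{proof}
The map $u$ factors through $e$. So $u\circ\xi=0$, and $\xi\wedge H'=0$ by \eqref{eq:factor}.
\end{proof}

\subsection{Assumption}\label{sub:assumption}
$E$ is a ring spectrum whose unit induces an epimorphism $\cA\to\upi_0E$ with kernel $\cI$, and at least one of the following holds:
\begin{enumerate}
\item[(A1)] $p$ is invertible in $A$;
\item[(A2)] $\cI=I\cA$ for a homogeneous ideal $I\subseteq A$.
\end{enumerate}
In characteristic zero (A1) is automatic. Under this assumption $\oE$ and the $Q_n$ lie in $\cC_{\geq0}$, the image of $\upi_0\oE^n\to\cA$ is $\cI^n$, and $\upi_0Q_n=\cA/\cI^n$.

\subsection{Adic topologies}\label{sub:adic}

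\begin{const}\label{const:test}
Let $E$ satisfy Assumption \ref{sub:assumption}. Let $a_k\in\cI^{n_k}(L_k)$ be sections of weight $q_k$, with $\trdeg L_k\leq d$ for all $k$. If (A1) fails we require that $L_k=K$. By (H3) we can represent $a_k$ by a composite
\[P_k:=(U_k)_+\{-q_k\}\ra\oE^{n_k}\ra\one,\]
where $U_k$ is a smooth model of $L_k$. The object $P_k$ is dualizable, and $DP_k\in\cC_{\geq-d}$ by \eqref{eq:dual}. We denote by $z_k:\one\to\oE^{n_k}\wedge DP_k$ the adjoint of the first map.
\end{const}

\begin{thm}\label{thm:adic}
Let $E$ satisfy Assumption \ref{sub:assumption}, let $E'$ be any ring spectrum, and let $\cI'$ be the kernel of $\cA\to\upi_0E'$. Then $E'\preceq E$ if and only if for every $d$ there is an $s$ such that $\cI^s(L)\subseteq\cI'(L)$ whenever $\trdeg L\leq d$. In case \textup{(A2)} this holds if and only if $I^s\subseteq\cI'(K)$ for some $s$.
\end{thm}
\begin{proof}
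In case (A2) the two conditions on ideals are equivalent, since $I^s\subseteq\cI'(K)$ implies $\cI^s\subseteq\cI'$.

Assume the condition holds, and fix $c$. The map $u\circ\xi^s$ factors through $HM$, where $M=(\cI^s+\cI')/\cI'$. For large $s$ we have $[c,HM\wedge Y]=0$ for all $Y\in\cC_{\geq0}$. In case (A1) this is Lemma \ref{lem:dimension}, and in case (A2) we even have $M=0$. By \eqref{eq:factor}, the $s$-fold transition maps in $\{[c,\oE^n\wedge H'\wedge X]\}_n$ vanish for $X\in\cC_{\geq0}$. Shifting $c$, we obtain \ref{prop:compare}(a).

Assume the condition fails. Choose homogeneous sections $a_k\in\cI^k(L_k)\smallsetminus\cI'(L_k)$ as in \ref{const:test}, and let $X=\bigvee_kDP_k$. The image of $z_k$ in $[\one,H'\wedge DP_k]$ is adjoint to $P_k\to\one\to H'$, so it is not zero. Hence none of the maps $[\one,\oE^k\wedge H'\wedge X]\to[\one,H'\wedge X]$ is zero, and \ref{prop:compare}(a) fails.
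\end{proof}

\section{Localization at quotients of Milnor-Witt K-theory}\label{sec:quotients}

Throughout this section $E$ satisfies Assumption \ref{sub:assumption}. The lemmas of \ref{sub:null} turn condition (N) into a lifting property for classes in $\Phi_E(X)$. We prove Theorem \ref{ithm:1} in \ref{sub:criterion} and Theorem \ref{ithm:2} in \ref{sub:formal}.

\subsection{Null sequences}\label{sub:null}

\begin{defin}
The \emph{closure} of an ideal $\fk a$ is $\overline{\fk a}=\bigcap_n(\fk a+\cI^n)$. A \emph{null sequence} is a sequence of homogeneous sections $a_k\in\cI^{n_k}(L_k)$, where $1\leq n_k\to\infty$ and the $L_k$ have bounded transcendence degree. Condition (N) says that every null sequence lies in the closure of a finitely generated ideal $\fk a\subseteq\cI$.
\end{defin}

\begin{rmk}\label{rmk:global}
In case (A2) it is enough to check (N) when all the $L_k$ equal $K$. Indeed, a section of $\cI^n$ lies in the ideal generated by finitely many elements of $I^n$. For the same reason we may take $\fk a$ to be generated by finitely many elements of $I$. Thus (N) becomes a condition on the graded ring $A$.
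\end{rmk}

For an ideal $\fk a$ we set
\[H_{\fk a}=H(\cA/\fk a),\qquad T_{\fk a}=\hofib(\one\to H_{\fk a}).\]
Then $T_{\fk a}\in\cC_{\geq0}$ and $\upi_0T_{\fk a}=\fk a$. Both constructions take filtered unions to colimits. For $\fk a\subseteq\fk b$ the cofibre of $T_{\fk a}\to T_{\fk b}$ is $H(\fk b/\fk a)$. Moreover $\xi^n$ factors through $T_{\cI^n}$.

\begin{lemma}\label{lem:stage}
For every finitely generated ideal $\fk a\subseteq\cI$ there is a finite stage $F$ such that $\cA\to\upi_0F$ vanishes on $\fk a$.
\end{lemma}
\begin{proof}
In case (A2), first enlarge $\fk a$ so that it is generated by finitely many elements of $I$. Represent the generators by maps $P_i\to\oE$ as in \ref{const:test}, and let $F$ be the cofibre of $\bigvee_iP_i\to\one$.
\end{proof}

\begin{lemma}\label{lem:support}
Assume \textup{(N)}. For $k\geq1$ let $X_k\in\cC_{\geq0}$, and let $y_k:c\to X_k$ be a map which lifts to $\oE^k\wedge X_k$. Then there is a finitely generated $\fk a\subseteq\cI$ such that all the $y_k$ die in $H_{\overline{\fk a}}$.
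\end{lemma}
\begin{proof}
In case (A1) let $d$ be given by Lemma \ref{lem:dimension}, and otherwise let $d=0$. Let $\fk b_k$ be the ideal generated by the sections of $\cI^k$ over function fields of transcendence degree at most $d$. Then
\[[c,H(\cI^k/\fk b_k)\wedge X_k]=0,\]
by Lemma \ref{lem:dimension} in case (A1), and because $\fk b_k=\cI^k$ in case (A2). The map $y_k$ lifts to $T_{\cI^k}\wedge X_k$, and hence to $T_{\fk b_k}\wedge X_k$. By compactness it lifts to $T_{\fk c_k}\wedge X_k$, where $\fk c_k$ is generated by finitely many of the above sections. The generators of $\fk c_1,\fk c_2,\dots$, listed in this order, form a null sequence. By (N) there is a finitely generated $\fk a\subseteq\cI$ with $\fk c_k\subseteq\overline{\fk a}$ for all $k$.
\end{proof}

\begin{lemma}\label{lem:lift}
Assume \textup{(N)} and let $X\in\cC_{\geq0}$. Every $y:c\to\Phi_E(X)$ lifts to $\Phi_E(T_{\overline{\fk a}}\wedge X)$ for some finitely generated $\fk a\subseteq\cI$.
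\end{lemma}
\begin{proof}
The component $y_k:c\to\oE^k\wedge X$ lifts to $\oE^k\wedge(\oE^k\wedge X)$. By Lemma \ref{lem:support}, all the $y_k$ die in $H_1=H_{\overline{\fk a_1}}$ for some finitely generated $\fk a_1\subseteq\cI$. Thus the image of $y$ in $[c,\Phi_E(H_1\wedge X)]$ lies in the subgroup $\limone G_k$, where
\[G_k=[\Sigma c,\oE^k\wedge H_1\wedge X].\]
The map $\{G_{2k}\}_k\to\{G_k\}_k$ is a pro-isomorphism. So this class is represented by a sequence $w_k\in G_k$ in which each $w_k$ lifts to $G_{2k}$. Applying Lemma \ref{lem:support} to $\Sigma c$, we find a finitely generated $\fk a_2\subseteq\cI$ such that all the $w_k$ die in $H_2=H_{\overline{\fk a_2}}$. Hence $y$ has zero image in $[c,\Phi_E(H_2\wedge H_1\wedge X)]$.

Put $\fk a=\fk a_1+\fk a_2$. Truncation gives a map $H_2\wedge H_1\to H_{\overline{\fk a}}$ under $\one$. So $y$ has zero image in $[c,\Phi_E(H_{\overline{\fk a}}\wedge X)]$, and we conclude because $\Phi_E$ is exact.
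\end{proof}

\subsection{Comparison of localization and nilpotent completion}\label{sub:criterion}

\begin{thm}\label{thm:quotient}
Let $E$ satisfy Assumption \ref{sub:assumption}. Then $E$ is good if and only if \textup{(N)} holds.
\end{thm}
\begin{proof}
Assume that $E$ is good and let $(a_k)$ be a null sequence. In view of Remark \ref{rmk:global} we may apply Construction \ref{const:test}. Apply Lemma \ref{lem:sum} to the classes defined by the $z_k$ and to the map $E\to H_{\cI}=\hocolim_{\fk a}H_{\fk a}$, where $\fk a$ runs over the finitely generated subideals of $\cI$. We obtain an $\fk a$ such that $z_k$ has zero image in $[\one,H_{\fk a}\wedge Q_n\wedge DP_k]$ for all $k$ and $n$. By adjunction, $P_k\to\one\to H_{\fk a}\wedge Q_n$ is zero. Since $\upi_0(H_{\fk a}\wedge Q_n)=\cA/(\fk a+\cI^n)$, this proves (N).

Conversely assume (N). Let $X\in\cC_{\geq0}$ and $y:c\to\Phi_E(X)$. By \ref{lem:dies}(1) we must show that $y$ dies in $E$. Fix $r>\delta(c)+2$. Apply Lemma \ref{lem:lift} successively $2r$ times, and let $\fk a$ be the sum of the resulting ideals. Then $y$ lifts to
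\[y':c\ra\Phi_E(T^{2r}\wedge X),\qquad T=T_{\overline{\fk a}}.\]
We verify the hypotheses of Lemma \ref{lem:kill} for the map $T^{2r}\to\one$.

For (i), put $Z=T^{2r}\wedge X$. The image of $y'$ in $[c,Z]$ lifts to $\oE^r\wedge Z$, hence to $T_{\cI}^r\wedge Z$, and hence to $T_{\fk b}^r\wedge Z$ for a finitely generated $\fk b\subseteq\cI$. Let $F'$ be the finite stage attached to $\fk b$ by Lemma \ref{lem:stage}. The map $T_{\fk b}\to F'$ is zero on $\upi_0$. By \eqref{eq:ghost} and (H2), our class dies in $(F')^r$.

For (ii), let $F$ be the finite stage attached to $\fk a$. The map $\cA\to\upi_0(F\wedge Q_n)$ vanishes on $\fk a+\cI^n$, so $T\to F\wedge Q_n$ is zero on $\upi_0$ for every $n$. By \eqref{eq:ghost} the composite
\[T^r\wedge Q_n\ra F^r\wedge Q_n\ra(F\wedge Q_n)^r\wedge Q_n\]
factors through an object of $\cC_{\geq r}$. The second map is a split monomorphism by \eqref{eq:nil}, so the first map also factors through that object. It follows from (H2) that, for $Y\in\cC_{\geq0}$ and every $n$, both maps
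\[T^{2r}\wedge Q_n\wedge Y\ra F^r\wedge T^r\wedge Q_n\wedge Y\ra F^{2r}\wedge Q_n\wedge Y\]
are zero on $[\Sigma c,-]$ and on $[\Sigma^2c,-]$. By Lemma \ref{lem:twostep}, (ii) holds for the finite stage $F^{2r}$.
\end{proof}

\begin{cor}\label{cor:countable}
Let $E$ satisfy Assumption \ref{sub:assumption}.
\begin{enumerate}
\item If $\cI^s\subseteq\fk a+\cI^{s+1}$ for some $s$ and some finitely generated $\fk a\subseteq\cI$, then $E$ is good. This applies when $\cI$ is finitely generated, nilpotent or idempotent.
\item The converse of \textup{(1)} holds if $\cI=I\cA$ with $I$ countably generated.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Iterating the inclusion gives $\cI^s\subseteq\overline{\fk a}$. Almost all terms of a null sequence lie in $\cI^s$, and the others can be added to $\fk a$.

(2) Write $I$ as an increasing union of finitely generated homogeneous ideals $I_k$. If the condition fails, choose homogeneous elements $a_k\in I^k\smallsetminus(I_k+I^{k+1})$. This null sequence violates (N).
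\end{proof}

\subsection{Comparison with formal completions}\label{sub:formal}
We say that $I$ is \emph{T-nilpotent modulo} $(\underline f)$ if, for every sequence $a_1,a_2,\dots$ of homogeneous elements of $I$, some product $a_1\cdots a_n$ lies in $(\underline f)$.

\begin{thm}\label{thm:formal}
Let $E$ satisfy Assumption \ref{sub:assumption} in case \textup{(A2)}, and let $f_1,\dots,f_r\in A$ be homogeneous.
\begin{enumerate}
\item $X_E\simeq X^\wedge_{\underline f}$ under $X$ for all connective $X\in\cC$ if and only if each $f_i$ has a power in $I$ and $I$ is T-nilpotent modulo $(\underline f)$.
\item $X^\wedge_E\simeq X^\wedge_{\underline f}$ under $X$ for all connective $X\in\cC$ if and only if each $f_i$ has a power in $I$ and $I^s\subseteq(\underline f)$ for some $s$.
\end{enumerate}
\end{thm}
\begin{proof}
Put $H'=H(\cA/(\underline f))$ and $C=C(f_1)\wedge\dots\wedge C(f_r)$. By Theorem \ref{thm:mantovani}, $X^\wedge_{\underline f}=X^\wedge_{H'}$ for connective $X$. So (2) follows from Proposition \ref{prop:compare} and Theorem \ref{thm:adic}.

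Suppose the isomorphism in (1) holds. Then a connective spectrum is $E$-acyclic exactly when it is $C$-acyclic. The spectrum $\one[f_i^{-1}]$ is $C$-acyclic, so $E[f_i^{-1}]=0$ and $f_i$ has a power in $I$. Given $a_k\in I$ of weight $q_k$, consider
\[X=\hocolim\big(\one\xrightarrow{a_1}\one\{q_1\}\xrightarrow{a_2}\one\{q_1+q_2\}\ra\cdots\big)\in\cC_{\geq0}.\]
It is $E$-acyclic, because $a_k\wedge E=0$. Hence $\upi_0(C\wedge X)(K)=0$. This group is the colimit of $A/(\underline f)$ along the maps $a_k$, so some product $a_1\cdots a_n$ lies in $(\underline f)$.

Conversely suppose the conditions on $I$ hold. For large $n$, $E$ is a retract of $E\wedge C(f_1^n)\wedge\dots\wedge C(f_r^n)$. So every $C$-acyclic spectrum is $E$-acyclic, and $X\to X^\wedge_{\underline f}$ is an $E$-equivalence. Its target is $H'$-local. It remains to show that every $E$-acyclic $Y$ is $H'$-acyclic.

By Zorn's lemma there is a homogeneous ideal $\fk t\supseteq(\underline f)$ of $A$ which is maximal with the property that $H(\fk t\cA/(\underline f))\wedge Y=0$. Suppose that $\fk t\neq A$. Then there is a homogeneous $b\notin\fk t$ with $Ib\subseteq\fk t$. Otherwise, starting from $b=1$, we could choose $a_1,a_2,\dots\in I$ with all the products $a_1\cdots a_n$ outside $\fk t$. The module $M=(\fk t,b)\cA/\fk t\cA$ is a quotient of a twist of $\cA/\cI$. Hence $HM$ is a retract of $E\wedge HM$, and $HM\wedge Y=0$. This contradicts the maximality of $\fk t$. So $\fk t=A$, that is, $H'\wedge Y=0$.
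\end{proof}

\section{Localization at arbitrary ring spectra}\label{sec:general}

We now make no hypothesis on $\upi_0E$. After discussing approximation by finite stages in \ref{sub:approx}, we prove in \ref{sub:V} the criterion of Theorem \ref{ithm:3}.

\subsection{Approximation by finite stages}\label{sub:approx}

\begin{defin}
A ring spectrum is \emph{approximable} if it is a filtered colimit of dualizable objects of $\cC_{\geq0}$. It is \emph{of countable type} if the colimit can be chosen sequential.
\end{defin}

Since $\one$ is compact, we can always arrange that the diagram lies under $\one$, so that its terms are finite stages.

\begin{rmk}\label{rmk:cells}
Killing homotopy modules one degree at a time presents any $E\in\cC_{\geq0}$ as a complex with cells $\Sigma^iU_+\{q\}$, $i\geq0$. It is the filtered colimit of its finite subcomplexes. So if $p$ is invertible in $A$, every ring spectrum is approximable. If $E$ is cellular, the same procedure applied to bigraded homotopy groups uses only the cells $\Sigma^i\one\{q\}$, $i\geq0$. So $E$ is then approximable in every characteristic. In both cases $E$ is of countable type if countably many cells suffice.
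\end{rmk}

\subsection{The criterion}\label{sub:V}
The map of towers in condition (V) is the one induced by $\oE^s\to\one\to F$.

\begin{thm}\label{thm:general}
An approximable ring spectrum which satisfies \textup{(V)} is good. A good ring spectrum of countable type satisfies \textup{(V)}.
\end{thm}
\begin{proof}
Assume (V), and let $X\in\cC_{\geq0}$ and $y:c\to\Phi_E(X)$. Let $(s_2,F_2)$ be given by (V) for $\Sigma^2c$, and then $(s_1,F_1)$ for $\Sigma^{s_2+1}c$. Put $s=s_1+s_2$. Since $\Phi_E(Q_s\wedge X)=0$, the map $y$ lifts to $y':c\to\Phi_E(\oE^s\wedge X)$. We check the hypotheses of Lemma \ref{lem:kill} for $T=\oE^s$.

The image of $y'$ in $[c,T\wedge X]$ lifts to $\oE\wedge T\wedge X$. So it dies in $E$, and hence in a finite stage. This is (i). For $Y\in\cC_{\geq0}$ consider the maps of towers
\[\oE^{s_1}\wedge\oE^{s_2}\wedge Q_n\wedge Y\ra F_1\wedge\oE^{s_2}\wedge Q_n\wedge Y\ra F_1\wedge F_2\wedge Q_n\wedge Y .\]
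The first is pro-zero on $[\Sigma c,-]$, because $\Sigma^{s_2}\oE^{s_2}\wedge Y\in\cC_{\geq0}$. The second is pro-zero on $[\Sigma^2c,-]$, because $F_1\wedge Y\in\cC_{\geq0}$. Lemma \ref{lem:twostep} gives (ii). Thus $y$ dies in $E$, and $E$ is good by \ref{lem:dies}(1).

Conversely, let $E=\hocolim_{j\geq1}F_j$ be a sequential colimit of finite stages, assume that $E$ is good, and fix $c$.

\emph{Step 1.} There is an $s\geq1$ such that, for all $X\in\cC_{\geq0}$, the map
\[\varprojlim_n[c,\oE^s\wedge Q_n\wedge X]\ra\varprojlim_n[c,F_s\wedge Q_n\wedge X]\]
is zero. Otherwise choose, for each $s$, an object $X_s$ and an element $z_s$ with nonzero image. By Lemma \ref{lem:sum} there is a $j$ such that $z_s$ has zero image in $[c,F_j\wedge Q_n\wedge X_s]$ for all $s$ and $n$. For $s=j$ this is a contradiction.

Fix such an $s$ and put $G_n(X)=[c,\oE^s\wedge Q_n\wedge X]$.

\emph{Step 2.} There is a $j$ with the following property: for all $X\in\cC_{\geq0}$ and all $n$ there is an $N\geq n$ such that every element in the image of $G_N(X)\to G_n(F_j\wedge X)$ lifts to $\varprojlim_mG_m(F_j\wedge X)$.

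Otherwise, for each $j$ there are $X_j\in\cC_{\geq0}$, an integer $n_j$, and elements $g_{j,N}\in G_N(X_j)$ for $N\geq\max(j,n_j)$ whose images in $G_{n_j}(F_j\wedge X_j)$ do not lift. Set $g_{j,N}=0$ for smaller $N$. Let $X=\bigvee_{j,N}X_j$, and regard $g_{j,N}$ as lying in the summand indexed by $(j,N)$. The finite sums $w_N=\sum_jg_{j,N}\in G_N(X)$ define a class
\[w\in\limone G_N(X)\subseteq[\Sigma^{-1}c,(\oE^s\wedge X)^\wedge_E].\]
This class has zero image at every level of the tower. By \ref{lem:dies}(2) it dies in $E$, and hence in some $F_j$. So its image in $\limone G_N(F_j\wedge X)$ is zero. Project onto the summands with first index $j$ and apply Lemma \ref{lem:emmanouil}. It shows that for large $N$ the image of $g_{j,N}$ in $G_{n_j}(F_j\wedge X_j)$ does lift, a contradiction.

Finally let $X\in\cC_{\geq0}$ and $n$ be given, and take $N$ as in Step 2. By Step 1, applied to $F_j\wedge X$, the map $G_N(X)\to[c,F_s\wedge F_j\wedge Q_n\wedge X]$ is zero. So (V) holds with $F=F_s\wedge F_j$.
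\end{proof}

\begin{rmk}
Condition (V) contains several familiar situations. It holds with $s=1$ and $F=E$ when $E$ is dualizable. It holds with $s=1$ and $F=\one$ when $\mu$ is an isomorphism. It also holds with $F=\one$ when $\xi^s$ is a phantom map, which is the weak phantom descendability considered in \cite{MM}.
\end{rmk}

\section{Examples and applications}\label{sec:examples}

We prove Corollary \ref{icor:4} in \ref{sub:ex_cd}. The next three subsections show that the effect of dropping finite generation depends on the field. The last one concerns the core. From \ref{sub:ex_number} on, $J$ is empty.

\subsection{Fields of finite cohomological dimension}\label{sub:ex_cd}
Let $\ell\neq p$ be a prime with $\cd_\ell K<\infty$, and take $J=\{p\}$. We write $\cK^M_\ast=\cA/(\eta)$. By the norm residue isomorphism \cite{Voe},
\begin{equation}\label{eq:cd}
K^M_n(L)/\ell=0\qquad\text{for }n>\cd_\ell K+\trdeg L .
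\end{equation}

\begin{lemma}\label{lem:weights}
Let $M$ and $N$ be $\cK^M_\ast$-modules which vanish in weights less than $a$ and $b$ respectively. Then $M\otimes N$ vanishes in weights less than $a+b$.
\end{lemma}
\begin{proof}
For $V$ smooth and proper of pure dimension $v$, put $G_V=\upi_0(V_+)\otimes\cK^M_\ast$. The spectrum $H\cK^M_\ast$ is oriented, so Atiyah duality gives $H\cK^M_\ast\wedge V_+\simeq H\cK^M_\ast\wedge P_V$. Hence $(G_V)_j(L)=H^v(V_L,\cK^M_{v+j})$. This is a quotient of a sum of Milnor groups of degree $j$, so $G_V$ vanishes in negative weights.

By \eqref{eq:BD}, every nonzero quotient $M'$ of $M$ receives a nonzero map from some $G_V\{-n\}$. Such a map is an element of $M'_n(V)$, so $n\geq a$. Thus $M$ has an exhaustive continuous increasing filtration whose steps are quotients of modules $G_V\{-n\}$ with $n\geq a$. The same holds for $N$ and $b$. The tensor product is right exact and preserves filtered colimits. We are therefore reduced to the modules $G_V\{-n\}\otimes G_{V'}\{-n'\}=G_{V\times V'}\{-n-n'\}$, which vanish in weights less than $n+n'$.
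\end{proof}

Given $E$, let $W$ be the coproduct, over isomorphism classes, of the smooth connected varieties $U$ with $\upi_0E(K(U))=0$. Let $\check C(W)$ be its \v Cech nerve and put $\widetilde C=\hocofib(\check C(W)_+\to\one)$. This is an idempotent ring spectrum, of the kind used by Vishik to define isotropic motives \cite{Vis}. We have $\upi_0\widetilde C=\cA/\fk u$, where $\fk u$ is generated by the sections $1\in\cA(K(U))$ for $U$ as above.

\begin{thm}\label{thm:cd}
Let $E$ be a ring spectrum with $\upi_0E=\cA/\cI$, where $\cI$ is any ideal containing $\ell$ and $\eta$. Then $X_E\simeq X^\wedge_E\simeq(X\wedge\widetilde C)^\wedge_{\ell,\eta}$ for all connective $X$. If $K$ is algebraically closed and $E\neq0$, then $\widetilde C=\one$.
\end{thm}
\begin{proof}
Let $E'=H(\cK^M_\ast/\ell)\wedge\widetilde C$. Its ideal is $\cI'=(\ell,\eta)+\fk u\subseteq\cI$. The $\cK^M_\ast$-module $\cI/\cI'$ vanishes in negative weights. It vanishes in weight zero as well. Indeed $K^M_0(L)/\ell=\bb Z/\ell$, so either this group injects into $\upi_0E(L)$, or $1\in\fk u(L)$.

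By Lemma \ref{lem:weights}, the quotient $(\cI^s+\cI')/\cI'$ of $(\cI/\cI')^{\otimes s}$ vanishes in weights less than $s$. It is also a subquotient of $\cK^M_\ast/\ell$, so \eqref{eq:cd} gives
\[\cI^s(L)\subseteq\cI'(L)\qquad\text{for }s>\cd_\ell K+\trdeg L .\]
If $1\in\cI(L)$, then $1\in\cI^n(L)$ for all $n$. So $\cI'$ lies in the closure of $(\ell,\eta)$, and so do almost all terms of any null sequence. Hence (N) holds, and $E$ is good by Theorem \ref{thm:quotient}.

By Theorem \ref{thm:adic} and Proposition \ref{prop:compare} we have $X^\wedge_E\simeq X^\wedge_{E'}$. As $\widetilde C$ is idempotent, the tower $Q_n$ of $E'$ is obtained from that of $H(\cK^M_\ast/\ell)$ by smashing with $\widetilde C$. Theorem \ref{thm:mantovani} now gives $X^\wedge_{E'}\simeq(X\wedge\widetilde C)^\wedge_{\ell,\eta}$.

Suppose that $K$ is algebraically closed and that $U$ occurs in $W$. Then $1=0$ in $\upi_0E(U)$ by (H3). Restricting to a rational point of $U$ gives $e=0$, and so $E=0$.
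\end{proof}

\begin{thm}\label{thm:cell}
Let $E\neq0$ be a cellular ring spectrum whose unit kills a power of $\ell$ and a power of $\eta$. Then $X_E\simeq X^\wedge_E\simeq X^\wedge_{\ell,\eta}$ for all connective $X$.
\end{thm}
\begin{proof}
Let $\fk m\subseteq A$ be generated by $\ell$, $\eta$ and the symbols $[a]$, $a\in K^\times$, so that $A/\fk m=\bb Z/\ell$. Put $E'=H(\cA/\fk m\cA)$. By \eqref{eq:cd} a power of $\fk m$ lies in $(\ell,\eta)$. Hence $X^\wedge_{E'}\simeq X^\wedge_{\ell,\eta}$ by \ref{thm:formal}(2), and $E\preceq E'$ by Theorem \ref{thm:adic}.

A power of $\fk m$ kills $R=\upi_0E(K)\neq0$. So $1\notin\fk mR$, since otherwise $R=\fk mR$. Thus there is a graded $A$-linear map $R\to A/\fk m$ sending $1$ to $1$. By Remark \ref{rmk:cells}, $\upi_0E$ is the cokernel of a map between sums of twists of $\cA$. Our map therefore extends to a morphism $\upi_0E\to\cA/\fk m\cA$, and $E'\preceq E$ by Corollary \ref{cor:pi0}.

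It follows that $X^\wedge_E\simeq X^\wedge_{\ell,\eta}$. The map $X\to X^\wedge_{\ell,\eta}$ is an $E$-equivalence, because $E$ is a retract of $E\wedge C(\ell^n)\wedge C(\eta^n)$ for large $n$.
\end{proof}

\subsection{Number fields}\label{sub:ex_number}
Let $K$ be a number field and let $\upi_0E=\cA/I\cA$ for an arbitrary homogeneous ideal $I$. We claim that \eqref{eq:mantovani} holds for suitable $f_i\in I$.

Let $\fk n\subseteq A$ be generated by the symbols $[a]$ with $a$ totally positive. The group $K^{MW}_3(K)$ is a fibre product of $K^M_3(K)$ and the cube of the fundamental ideal of $W(K)$. Both are detected by signs at the real places, by \cite{BT} and the Hasse-Minkowski theorem. Hence $\fk n^3=0$. The relation $[ab]=[a]+[b]+\eta[a][b]$ shows that $A/\fk n$ is generated by $\eta$ and finitely many symbols. By $\epsilon$-graded commutativity it is finite over a finitely generated commutative ring, so it is Noetherian. Thus $I\subseteq(f_1,\dots,f_r)+\fk n$ for some homogeneous $f_i\in I$. Then $I^3\subseteq(f_1,\dots,f_r)$, and Theorem \ref{thm:formal} applies.

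\subsection{Fields of infinite transcendence degree}\label{sub:ex_bad}
Let $K$ have infinite transcendence degree over its prime field, for instance $K=\bb C$, $\bb R$ or $\bb Q_\ell$. Let $I$ be generated by $\eta$ and all the symbols $[a]$. We claim that no ring spectrum with $\upi_0E=\cA/I\cA$ is good.

Choose algebraically independent elements $t_{k,i}\in K$ for $1\leq i\leq k$, and put $a_k=[t_{k,1}]\cdots[t_{k,k}]\in I^k$. A finitely generated subideal of $I$ lies in an ideal $I_0=(\eta,[b_1],\dots,[b_m])$. For all but at most $m$ values of $k$, the elements $t_{k,1},\dots,t_{k,k}$ are algebraically independent over the field generated by the $b_j$. For such a $k$ there is a valuation $\nu:K^\times\to\Gamma$ which vanishes on the $b_j$ and for which the $\nu(t_{k,i})$ are linearly independent. It induces a map of graded rings
\[K^{MW}_\ast(K)\ra K^M_\ast(K)\ra\Lambda^\ast(\Gamma\otimes\bb Q).\]
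This map kills $I_0$, sends $I^{k+1}$ into degrees greater than $k$, and does not kill $a_k$. So $a_k\notin I_0+I^{k+1}$, and (N) fails. The proof of Theorem \ref{thm:quotient} shows that $\beta_E(X)$ is not an isomorphism for $X=\bigvee_{k\geq1}\bb G_m^{\wedge k}$.

\subsection{A localization which is a formal completion but not the nilpotent completion}\label{sub:ex_Tnil}
Let $V_N$ be the complex affine variety defined as follows. It has invertible coordinates $t_{n,i}$ for $1\leq i\leq n\leq N$. For each pair $(n,i),(n',i')$ with $n<n'$ it has two further coordinates $x,y$, subject to $t_{n,i}x^2+t_{n',i'}y^2=1$. The $V_N$ are smooth and irreducible, and the projections $V_{N+1}\to V_N$ are dominant. Put $K=\bigcup_N\bb C(V_N)$, and let $I$ be generated by $2$, $\eta$ and all the $[t_{n,i}]$.

Let $I_n\subseteq K^M_\ast(K)/2$ be generated by the symbols of $t_{n,1},\dots,t_{n,n}$. The Steinberg relation gives $I_nI_{n'}=0$ for $n\neq n'$. We also have $I_n^{n+1}=0$, since $-1$ is a square. So each element of $I$ is annihilated by a power of $I$ modulo $(2,\eta)$. Hence $I$ is T-nilpotent modulo $(2,\eta)$.

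On the other hand $I_n^n\neq0$. Otherwise, by the injectivity in (H3), the symbol $\{t_{n,1},\dots,t_{n,n}\}$ would vanish as a section of $\cK^M_n/2$ on some $V_N$. But $V_N$ has a point over $\bb C(t_{n,1},\dots,t_{n,n})$ at which all the other $t_{n',i'}$ equal $1$, and the symbol is nonzero over this field.

Let $\upi_0E=\cA/I\cA$. By Theorem \ref{thm:formal}, $X_E\simeq X^\wedge_{2,\eta}$ for all connective $X$, whereas the corresponding statement for $X^\wedge_E$ is false.

\subsection{The core}\label{sub:ex_core}
The core $cR$ of a commutative algebra $R$ in homotopy modules is the equalizer of the two maps $R\to R\otimes R$ induced by the unit. Let $L/K$ be a Galois extension of degree $n>1$. Let $R$ be the algebra $U\mapsto\cK^M_\ast(U_L)$, so that $HR=\spec(L)_+\wedge H\cK^M_\ast$. Let $X$ be the cofibre of $\check C(\spec L)_+\to\bb S$. Then $HR\wedge X=0$, and therefore
\[X_{HR}=X^\wedge_{HR}=0 .\]

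For any homotopy module $M$, the group $\upi_0(HM\wedge X)(K)$ is the cokernel of the transfer $M(L)\to M(K)$. Take $M=cR$. After base change to $L$ the algebra $R$ becomes $(\cK^M_\ast)^{\times n}$, whose core is $\cK^M_\ast$. So $M_0(L)=\bb Z\cdot1$. We also have $M_0(K)=R_0(K)=\bb Z$, and the transfer of $1$ is $n$. Hence $HM\wedge X\neq0$. This spectrum is a retract of both $HM\wedge X_{HM}$ and $HM\wedge X^\wedge_{HM}$, so
\[X_{H(cR)}\neq0\qquad\text{and}\qquad X^\wedge_{H(cR)}\neq0 .\]
Thus replacing $\upi_0E$ by its core can change both operations.

\appendix
\section{Towers}\label{sec:towers}

A map $G\to G'$ of towers of abelian groups is \emph{pro-zero} if for every $n$ there is an $N\geq n$ such that $G_N\to G'_n$ vanishes. Such a map induces zero on $\varprojlim$ and on $\limone$. A tower is pro-zero if its identity is. For a tower $Y_\bullet$ in $\cC$ there is a natural Milnor sequence
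\[0\ra\limone[\Sigma c,Y_n]\ra[c,\holim_nY_n]\ra\varprojlim[c,Y_n]\ra0 .\]

\begin{alemma}\label{lem:twostep}
Let $Y_\bullet\to Y'_\bullet\to Y''_\bullet$ be maps of towers in $\cC$. If the first is pro-zero on $[c,-]$ and the second is pro-zero on $[\Sigma c,-]$, then $[c,\holim Y_n]\to[c,\holim Y''_n]$ is zero.
\end{alemma}
\begin{proof}
The first map takes $[c,\holim Y_n]$ into the subgroup $\limone[\Sigma c,Y'_n]$, on which the second map vanishes.
\end{proof}

The following is an elementwise form of the argument of \cite{Emm}.

\begin{alemma}\label{lem:emmanouil}
Let $G^1,G^2,\dots$ be towers of abelian groups and let $g_k\in G^k_k$. Assume that the sequence $(g_m)_m$ represents zero in $\limone_m\bigoplus_kG^k_m$. Then for every $n$ and all large $k$, the image of $g_k$ in $G^k_n$ lifts to $\varprojlim_mG^k_m$.

In particular, a tower $G$ with $\varprojlim G=0$ and $\limone\bigoplus_{\bb N}G=0$ is pro-zero.
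\end{alemma}
\begin{proof}
Denote the transition maps by $t$. There are $u_m=(u^k_m)_k\in\bigoplus_kG^k_m$ with $g_m=u_m-t(u_{m+1})$. Fix $n$, and let $k\geq n$ be such that $u^k_n=0$. This excludes only finitely many $k$. We have $u^k_m=t(u^k_{m+1})$ for $m\neq k$. So the family $(u^k_m)_{m>k}$ defines an element $u\in\varprojlim_mG^k_m$, and
\[0=u^k_n=t^{k-n}(u^k_k)=t^{k-n}(g_k)+t^{k-n+1}(u^k_{k+1}).\]
Thus $-u$ is the required lift.

If a tower $G$ is not pro-zero, there are an $n$ and elements $g_k\in G_k$, $k\geq n$, with nonzero image in $G_n$. Under the hypotheses of the last statement these images lift to $\varprojlim G=0$ for large $k$, which is absurd.
\end{proof}

\begin{thebibliography}{MNN17}

\bibitem[Bas60]{Bass} H.~Bass, \emph{Finitistic dimension and a homological generalization of semi-primary rings}, Trans. Amer. Math. Soc. 95 (1960).

\bibitem[BD17]{BD} M.~Bondarko and F.~D\'eglise, \emph{Dimensional homotopy t-structures in motivic homotopy theory}, Adv. Math. 311 (2017); arXiv:1512.06044.

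\bibitem[B{\O}22]{BO} T.~Bachmann and P.~A.~{\O}stv{\ae}r, \emph{Topological models for stable motivic invariants of regular number rings}, Forum Math. Sigma 10 (2022); arXiv:2102.01618.

\bibitem[Bou79]{Bou} A.~K.~Bousfield, \emph{The localization of spectra with respect to homology}, Topology 18 (1979).

\bibitem[BT73]{BT} H.~Bass and J.~Tate, \emph{The Milnor ring of a global field}, in: Algebraic K-theory II, Lecture Notes in Math. 342, Springer, 1973.

\bibitem[Car08]{Car} G.~Carlsson, \emph{Derived completions in stable homotopy theory}, J. Pure Appl. Algebra 212 (2008).

\bibitem[Emm96]{Emm} I.~Emmanouil, \emph{Mittag-Leffler condition and the vanishing of $\varprojlim^1$}, Topology 35 (1996).

\bibitem[HKO11]{HKO} P.~Hu, I.~Kriz and K.~Ormsby, \emph{Convergence of the motivic Adams spectral sequence}, J. K-Theory 7 (2011).

\bibitem[Hoy15]{Hoy} M.~Hoyois, \emph{From algebraic cobordism to motivic cohomology}, J. Reine Angew. Math. 702 (2015).

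\bibitem[HS24]{HS} F.~Hebestreit and P.~Scholze, \emph{A note on higher almost ring theory}, preprint, 2024.

\bibitem[LYZ19]{LYZ} M.~Levine, Y.~Yang and G.~Zhao, \emph{Algebraic elliptic cohomology theory and flops I}, with an appendix by J.~Riou, Math. Ann. 375 (2019).

\bibitem[Man18]{Man18} L.~Mantovani, \emph{Localizations and completions in motivic homotopy theory}, arXiv:1810.04134 (2018).

\bibitem[Man24]{Man24} L.~Mantovani, \emph{Localizations and completions of stable $\infty$-categories}, Rend. Sem. Mat. Univ. Padova 151 (2024), 1--62.

\bibitem[MM26]{MM} Z.~Mao and S.~Mondal, \emph{On a question of Bhatt}, arXiv:2612.37867 (2026).

\bibitem[MNN17]{MNN} A.~Mathew, N.~Naumann and J.~Noel, \emph{Nilpotence and descent in equivariant stable homotopy theory}, Adv. Math. 305 (2017).

\bibitem[Mor04]{Mor04} F.~Morel, \emph{An introduction to $\bb A^1$-homotopy theory}, in: Contemporary developments in algebraic K-theory, ICTP Lecture Notes XV, 2004.

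\bibitem[Mor12]{Mor12} F.~Morel, \emph{$\bb A^1$-algebraic topology over a field}, Lecture Notes in Math. 2052, Springer, 2012.

\bibitem[Vis22]{Vis} A.~Vishik, \emph{Isotropic motives}, J. Inst. Math. Jussieu 21 (2022).

\bibitem[Voe11]{Voe} V.~Voevodsky, \emph{On motivic cohomology with $\bb Z/l$-coefficients}, Ann. of Math. 174 (2011).

\bibitem[Yek11]{Yek} A.~Yekutieli, \emph{On flatness and completion for infinitely generated modules over noetherian rings}, Comm. Algebra 39 (2011).

\end{thebibliography}

\end{document}
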